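\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\xd}{\mathit{xd}}
\newcommand{\cd}{\mathit{cd}}

\title{Fusions of One-Variable Modal Logics by Matching Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontchakov, Shkatov and Wolter proved that fusions of Kripke complete one-variable first-order modal logics without equality inherit completeness and decidability, locally and globally, with expanding or constant domains. They also showed that the finite model property is inherited locally and fails globally. We give a simpler proof of this theorem. One lemma, which matches the worlds of two disjoint unions of models by a bijection, yields all the claims on completeness and decidability, as well as the failure of the global finite model property. The local case becomes a recursion on ordinary modal depth, and the finite model property follows by taking finitely many products. No runs, limit constructions or alternation depth are needed.
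\end{abstract}

\section{Introduction}

Fusion is the most economical way of putting two modal logics together: their theorems are pooled, and nothing is added to connect the two groups of operators. For propositional logics, little is lost in the process. The fusion is conservative over consistent components~\cite{Tho80}, and it inherits Kripke completeness, decidability and the finite model property~\cite{KW91,FS96,Wol96}; see~\cite{GKWZ03} for an exposition and~\cite{BLSW02,BGT06} for generalisations. First-order components are less independent, because they share the quantifier. Kontchakov, Shkatov and Wolter~\cite{KSW26} have shown that transfer nevertheless works for one individual variable, provided that equality is absent.

\begin{mtheorem}[Transfer without Equality~\cite{KSW26}]\label{thm:A}
With either expanding or constant domains, the fusion of two Kripke complete equality-free one-variable modal logics inherits from them local and global Kripke completeness, local and global decidability, and the local finite model property. No non-trivial fusion has the global finite model property.
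\end{mtheorem}

The only earlier proof we know is that of~\cite{KSW26}. It combines the cactus models of~\cite{GP92} with quasimodels~\cite{GKWZ03}. For global consequence, it grafts quasimodels onto each other infinitely often, extending their runs at each stage. For local consequence, it develops a second, `tapered' version of these notions and argues by induction on the alternation depth of formulas.

Our purpose is to prove Theorem~\ref{thm:A} with less machinery. The starting point is that, without equality, individuals can be duplicated and renamed at will. After duplication, two worlds that realise the same types differ only by a renaming. So we take, for each component, many copies of \emph{all} renamings of suitable models. The two resulting unions have literally the same first-order structures at their worlds, each equally often, and a bijection turns them into a model of the fusion (Lemma~\ref{lem:match}). This argument never inspects the types. It therefore also applies when the types at different worlds concern formulas of different modal depths, which is all that the local case requires.

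Several ingredients are borrowed. Surrogates, boxed disjunctions of consistent types, and sets of formulas that shrink with the distance from a root come from the propositional transfer proofs~\cite{KW91,FS96}. We use their one-variable versions from~\cite{KSW26}, and select types by elimination as in~\cite{Pra79}. Merging two models after equalising cardinalities goes back to~\cite{Wol96,BLSW02}. The closest precedent is~\cite[Section~5]{KSW26}, where homogeneous propositional models with a shared $\mathbf{S5}$ modality are merged by a bijection. That construction gives a propositional frame, in which an individual need not keep its identity from world to world. Closing under renamings is what allows us to obtain first-order Kripke models. The other new points are the use of the same lemma for local consequence and the product construction of Section~\ref{sec:fmp}. No transfer result is assumed below.

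\section{Preliminaries}\label{sec:prelim}

Our definitions of logics and their properties are those of~\cite{KSW26}. Let $M$ be a finite set of boxes. The \emph{$M$-formulas} are built from atoms $P(x)$, with $P$ from a countably infinite stock of unary letters, using $\neg$, $\land$, $\exists x$ and $\Box\in M$. There is no variable other than $x$. The remaining connectives are abbreviations, with $\top$ and $\bot$ taken to be sentences. An \emph{$M$-logic} is a set of $M$-formulas that contains the one-variable theorems of classical first-order logic and the axiom $\mathbf{K}$ for each box, and is closed under Modus Ponens, Generalisation, Necessitation and Substitution. For disjoint $M_1$ and $M_2$, the \emph{fusion} $L_1\otimes L_2$ of $M_i$-logics $L_i$ is the least $(M_1\cup M_2)$-logic containing both.

A formula $\vp$ is \emph{$L$-consistent} if $\neg\vp\notin L$. We write $\vp\vdash^*_L\psi$ (\emph{global consequence}) if $\psi$ is derivable from $L\cup\{\vp\}$ by the first three rules, and call $L$ \emph{globally decidable} if this relation is decidable. \emph{Local consequence} omits Necessitation. It amounts to $\forall x\,\vp\to\psi\in L$, so we treat it by studying $L$ itself.

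An \emph{$M$-frame} is a non-empty set $W$ of worlds with a binary relation $R_\Box$ for each $\Box\in M$. It is \emph{non-trivial} if one of these relations connects two distinct worlds. If $\C_i$ is a class of $M_i$-frames, then $\C_1\otimes\C_2$ consists of the frames whose $M_i$-reduct is in $\C_i$ for $i=1,2$. Classes of frames are understood to be closed under isomorphism.

Fix $d\in\{\xd,\cd\}$. A \emph{$d$-structure} is a frame with a non-empty domain $\Delta_w$ of individuals at each world $w$. We require that $wR_\Box v$ implies $\Delta_w\subseteq\Delta_v$ and, if $d=\cd$, that all domains coincide. A \emph{point} is a pair $(w,a)$ with $a\in\Delta_w$, and we identify a set of worlds with the set of points at those worlds. For a set $S$ of points, and the diamond $\Diamond$ dual to $\Box$, put
\[
\exists S=\{(w,a)\mid (w,a')\in S\text{ for some }a'\},\qquad
\Diamond S=\{(w,a)\mid (v,a)\in S\text{ for some }v\text{ with }wR_\Box v\},
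\]
where $(w,a)$ ranges over points. A \emph{$d$-model} is a $d$-structure with a \emph{valuation}, which assigns a set of points to each letter. Through the Boolean operations, $\exists$ and the $\Diamond$, every formula then \emph{defines} the set of points at which it is true. It is \emph{true in the model} if it defines the set of all points. A model or structure is \emph{finite} if it has finitely many points.

The logic $L$ is \emph{$d$-complete for $\C$} if it consists of the formulas true in all $d$-models over frames in $\C$. It is \emph{globally $d$-complete for $\C$} if $\vp\vdash_L^*\psi$ holds exactly when $\psi$ is true in every such model in which $\vp$ is true; this implies $d$-completeness. It has the \emph{$d$-fmp} if every $\vp\notin L$ fails in some finite $d$-model in which all of $L$ is true. It has the \emph{global $d$-fmp} if, whenever $\vp\not\vdash^*_L\psi$, the formula $\psi$ fails in some finite $d$-model in which all of $L\cup\{\vp\}$ is true.

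If a Boolean algebra $\A$ of sets of points is closed under $\exists$ and every $\Diamond$, then the formulas true under all valuations in $\A$ form a logic. Taking $\A$ to be the power set gives \emph{soundness}: if each $L_i$ is $d$-complete for $\C_i$, then $L_1\otimes L_2$ is true in all $d$-models over $\C_1\otimes\C_2$.

A \emph{labelled structure} is a $d$-structure with a function $\ell$ defined on its points. The \emph{state} of a world $w$ is the set $\{\ell(w,a)\mid a\in\Delta_w\}$. For instance, a model is a labelled structure in which each point is labelled by the set of letters true at it. An \emph{inflation} of a labelled structure is a labelled structure over the same frame, with domains $\Delta'_w$ and labels $\ell'$, such that some map $f$ on individuals satisfies
\[
f(\Delta'_w)=\Delta_w\quad\text{and}\quad \ell'(w,a)=\ell(w,f(a)),\qquad\text{for all $w$ and all $a\in\Delta'_w$}.
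\]
Inflation does not change states. In the case of models, induction on formulas shows that $(w,a)$ and $(w,f(a))$ satisfy the same formulas. When forming \emph{disjoint unions} of labelled structures, we make the worlds disjoint and leave the individuals as they are.

\section{Fusions of Kripke Complete One-Variable Logics}\label{sec:main}

Theorem~\ref{thm:A} has the following exact formulation.

\begin{theorem}\label{thm:main}
Let $d\in\{\xd,\cd\}$. For $i=1,2$, let $\C_i$ be a non-empty class of $M_i$-frames closed under disjoint unions, and let $L_i$ be \textup{(}globally\textup{)} $d$-complete for $\C_i$. Put $L=L_1\otimes L_2$.
\begin{enumerate}
\item $L$ is \textup{(}globally\textup{)} $d$-complete for $\C_1\otimes\C_2$.
\item If $L_1$ and $L_2$ are \textup{(}globally\textup{)} decidable, then so is $L$.
\item If $L_1$ and $L_2$ have the $d$-fmp, then so does $L$.
\item If each $\C_i$ contains a non-trivial frame, then $L$ lacks the global $d$-fmp.
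\end{enumerate}
\end{theorem}

From now on, $d$, $\C_i$, $L_i$ and $L$ are as in the theorem, and `model' means `$d$-model'. Items~1, 2 and~4 are proved in this section and item~3 in the next. The three former items rest on one construction.

\begin{lemma}[Matching]\label{lem:match}
For $i=1,2$, let $\K_i$ be a non-empty set of labelled structures over frames in $\C_i$. Suppose that the same states occur in $\K_1$ as in $\K_2$. Then all these states occur in a single labelled structure over a frame in $\C_1\otimes\C_2$ whose $M_i$-reduct, for $i=1,2$, is a disjoint union of inflations of members of $\K_i$.
\end{lemma}

\begin{proof}
Choose an infinite set $U$ at least as large as the set of all individuals used in $\K_1\cup\K_2$. Call a labelled structure \emph{regular} if, at every world $w$,
\begin{itemize}
\item $\Delta_w\subseteq U$, and each label occurring at $w$ is carried by $|U|$ individuals;
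\item $U\setminus\Delta_w$ is empty if $d=\cd$, and has size $|U|$ if $d=\xd$.
\end{itemize}
Every member of $\K_i$ has a regular inflation. Indeed, replace $\Delta_w$ by $\Delta_w\times U$, and identify $(\bigcup_w\Delta_w)\times U$ with $U$ if $d=\cd$, or with a subset of $U$ whose complement has size $|U|$ if $d=\xd$. Let $\K'_i$ be the set of \emph{all} regular inflations of members of $\K_i$.

Call the function $\ell(w,\cdot)$, whose domain is $\Delta_w$, the \emph{diagram} of $w$. If two worlds of regular structures have the same state, then some permutation of $U$ carries the diagram of one to that of the other. Each $\K'_i$ is closed under renaming individuals by such permutations. Hence the same diagrams occur in $\K'_1$ as in $\K'_2$.

Take an infinite cardinal $\kappa$ bounding the number of worlds in the disjoint union of each $\K'_i$. Let $\N_i$ be the disjoint union of $\kappa$ copies of every member of $\K'_i$; its frame is in $\C_i$. Each of our diagrams occurs at exactly $\kappa$ worlds of $\N_1$ and at exactly $\kappa$ worlds of $\N_2$. So there is a diagram-preserving bijection between the worlds of $\N_1$ and $\N_2$. Once the worlds are identified along it, the two structures have the same domains and labels, and are the two reducts of the required structure.
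\end{proof}

Item~4 is a direct application. The formula we use is a symmetric variant of the one in~\cite{KSW26}.

\begin{lemma}\label{lem:nofmp}
If each $\C_i$ contains a non-trivial frame, then $L$ lacks the global $d$-fmp.
\end{lemma}

\begin{proof}
Choose a frame in $\C_i$, a box $\Box_i\in M_i$ and worlds $u_i\neq v_i$ with $u_iR_{\Box_i}v_i$. Put $p_1=\exists x\,P(x)$, $p_2=\neg p_1$ and
\[
\vp_i\ =\ p_i\to\Bigl[\exists x\,\bigl(\neg A(x)\land\Diamond_i(p_{3-i}\land A(x))\bigr)\ \land\ \forall x\,\bigl(A(x)\to\Box_i(p_{3-i}\to A(x))\bigr)\Bigr].
\]
If $\vp_1\land\vp_2$ is true in a model, then every world has a successor at which the extension of $A$ is strictly larger. So $\vp_1\land\vp_2$ is true in no finite model.

Define a model $\M_i$ over the chosen frame, with constant domain $\{0,1,2\}$. Let $A$ have extension $\{0\}$ at $u_i$ and $\{0,1\}$ elsewhere. At each world, let $P$ hold of all individuals or of none, in such a way that $p_i$ is true at $u_i$ only. All other letters are empty. Then $\vp_i$ is true in $\M_i$, and the states of $\M_i$ are exactly $\{\{P\},\{P,A\}\}$ and $\{\emptyset,\{A\}\}$. Lemma~\ref{lem:match} gives a model over $\C_1\otimes\C_2$ whose $M_i$-reduct is a disjoint union of inflations of $\M_i$. Both $\vp_i$ are true in it, so $\vp_1\land\vp_2\not\vdash^*_L\bot$ by soundness. No finite model witnesses this.
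\end{proof}

For the positive results, the labels will be partial truth assignments. Let $\Phi$ be a finite set of $(M_1\cup M_2)$-formulas closed under subformulas. For $\Psi\subseteq\Phi$, a \emph{$\Psi$-type} is any function $t\colon\Psi\to\{0,1\}$, and a \emph{$\Psi$-state} is any non-empty set $q$ of $\Psi$-types. Let $\hat t$ be the conjunction of all $\chi$ with $t(\chi)=1$ and all $\neg\chi$ with $t(\chi)=0$. For a state $q$ and a set $Q$ of states, put
\[
\hat q\ =\ \forall x\bigvee_{t\in q}\hat t\ \land\ \bigwedge_{t\in q}\exists x\,\hat t,
\qquad\qquad
\hat Q\ =\ \bigvee_{q\in Q}\hat q .
\]
By classical logic and Substitution, the disjunction of $\hat q$ over all $\Psi$-states belongs to $L$. Likewise, $\hat Q\to\chi$ belongs to $L$ if all types in all members of $Q$ give $\chi$ the value $1$.

For each $\theta\in\Phi$ that begins with a box, take a fresh letter $P_\theta$. The \emph{surrogate translation} $\chi^i$ replaces with $P_\theta(x)$ each maximal subformula $\theta$ of $\chi$ that begins with a box from $M_{3-i}$. We apply it only when all these $\theta$ are in $\Phi$. Substituting back, we see that
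\begin{equation}\label{eq:back}
\chi^i\in L_i\ \text{ implies }\ \chi\in L,\qquad\qquad
\chi^i\vdash^*_{L_i}\eta^i\ \text{ implies }\ \chi\vdash^*_L\eta .
\end{equation}
In a model over an $M_i$-frame, the \emph{$\Psi$-type of a point} sends $\chi\in\Psi$ to the truth value of $\chi^i$ at that point. Thus $\hat q^{\,i}$ is true at a world iff $q$ is the set of $\Psi$-types of its points.

\begin{definition}
An \emph{$i$-table} is a structure over an $M_i$-frame, labelled by partial functions from $\Phi$ to $\{0,1\}$, with the following property. Suppose $\ell(w,a)$ is defined on a formula $\chi$ whose main operator is $\neg$, $\land$, $\exists x$ or a box from $M_i$. Then the labels define all the values to which the truth clause for $\chi$ at $(w,a)$ refers, and $\ell(w,a)(\chi)$ is the value prescribed by that clause.
\end{definition}

For example, if $\Box\in M_i$ and $\ell(w,a)(\Box\theta)$ is defined, then $\ell(v,a)(\theta)$ is defined whenever $wR_\Box v$, and $\ell(w,a)(\Box\theta)=1$ iff all these values are $1$. Inflations and disjoint unions of $i$-tables are again $i$-tables.

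\begin{lemma}\label{lem:truth}
Suppose that the $M_i$-reduct of a labelled structure is an $i$-table, for $i=1,2$. Make each letter $P$ true at the points whose label gives $P(x)$ the value $1$. In the resulting model, every label agrees with truth wherever it is defined.
\end{lemma}

\begin{proof}
By induction on formulas. Atoms are covered by the choice of valuation, and every operator is covered by at least one of the two tables.
\end{proof}

\medskip

We first consider global consequence. Given $\vp$ and $\psi$, let $\Phi$ be the set of their subformulas. Start with the set $Q$ of those $\Phi$-states in which every type gives $\vp$ the value $1$. As long as $\hat Q^i\vdash^*_{L_i}\neg\hat q^{\,i}$ for some $q\in Q$ and some $i$, delete such a $q$ from $Q$.

\begin{lemma}\label{lem:global}
Let each $L_i$ be globally $d$-complete for $\C_i$, and let $Q$ be the set that remains. The following conditions are equivalent\textup{:}
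\begin{description}
\item[(G1)] $\vp\not\vdash^*_L\psi$\textup{;}
\item[(G2)] in some model over $\C_1\otimes\C_2$, the formula $\vp$ is true and $\psi$ is not\textup{;}
\item[(G3)] some type in some member of $Q$ gives $\psi$ the value $0$.
\end{description}
\end{lemma}

\begin{proof}
$\textbf{(G2)}\Rightarrow\textbf{(G1)}$ is soundness.

$\textbf{(G1)}\Rightarrow\textbf{(G3)}$ We have $\vp\vdash^*_L\hat Q$ at the start, since $\hat q$ implies $\exists x\,\neg\vp$ for each omitted state $q$. By~\eqref{eq:back}, every deletion preserves this. If \textbf{(G3)} fails, then $\hat Q\to\psi\in L$, and so $\vp\vdash^*_L\psi$.

$\textbf{(G3)}\Rightarrow\textbf{(G2)}$ For each $q\in Q$ and each $i$, global completeness provides a model over $\C_i$ in which $\hat Q^i$ is true everywhere and $\hat q^{\,i}$ is true somewhere. Labelling its points by their $\Phi$-types gives an $i$-table. Let $\K_i$ be the set of these tables. The states occurring in $\K_i$ are exactly the members of $Q$. Lemmas~\ref{lem:match} and~\ref{lem:truth} now give a model in which $\vp$ is true at all points and $\psi$ is false at some point.
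\end{proof}

The set $Q$ is computable if both $L_i$ are globally decidable. This proves the global versions of items~1 and~2.

\medskip

For local consequence, we replace elimination by a recursion on modal depth, where the boxes of $M_1$ and $M_2$ are counted alike. Given $\vp$, let $\Phi$ be the set of its subformulas and let $n$ be its modal depth plus one. Let $\Phi_k$ consist of the members of $\Phi$ of modal depth less than $k$, so that $\emptyset=\Phi_0\subsetneq\Phi_1\subsetneq\dots\subsetneq\Phi_n=\Phi$. Define sentences $\delta_{i,k}$ and sets $Q_k$, for $k\le n$, by
\begin{gather*}
\delta_{i,0}=\top,\qquad\qquad \delta_{i,k+1}=\bigwedge_{\Box\in M_i}\Box\,(\hat Q_k\land\delta_{i,k}),\\
Q_k=\bigl\{\,q\text{ a $\Phi_k$-state}\ \bigm|\ (\hat q\land\delta_{i,k})^i\text{ is $L_i$-consistent for }i=1,2\,\bigr\}.
\end{gather*}
The sets $Q_k$ are pairwise disjoint, and we say that the members of $Q_k$ have \emph{rank} $k$. As the $L_i$ are consistent, $Q_0$ consists of the unique $\emptyset$-state, and $\hat Q_0$ is true in every model.

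Let $q\in Q_k$. In a model over an $M_i$-frame, let $Z$ be a set of worlds satisfying $(\hat q\land\delta_{i,k})^i$; if $k=0$, let $Z$ contain all worlds. Put $\rho(w)=k$ for $w\in Z$. For $w\notin Z$, let $\rho(w)$ be the largest $m<k$ such that $w$ satisfies $(\hat Q_m\land\delta_{i,m})^i$. It exists because $m=0$ qualifies. Label each point $(w,a)$ by its $\Phi_{\rho(w)}$-type.

\begin{lemma}\label{lem:rank}
This labelling gives an $i$-table. The worlds in $Z$ have state $q$, and all other worlds have states in $Q_0\cup\dots\cup Q_{k-1}$.
\end{lemma}

\begin{proof}
The claim about states holds by construction, and the clauses for $\neg$, $\land$ and $\exists x$ hold because each $\Phi_m$ is closed under subformulas. Suppose $\Box\theta\in\Phi_m$, where $\Box\in M_i$ and $m=\rho(w)$. Then $m\geq1$ and $\theta\in\Phi_{m-1}$. Since $w$ satisfies $\delta_{i,m}^i$, each $v$ with $wR_\Box v$ satisfies $(\hat Q_{m-1}\land\delta_{i,m-1})^i$, and so $\rho(v)\geq m-1$. Thus the labels at $v$ are defined on $\theta$. The clause for $\Box\theta$ holds because $(\Box\theta)^i=\Box\theta^i$.
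\end{proof}

\begin{lemma}\label{lem:local}
Let each $L_i$ be $d$-complete for $\C_i$. The following conditions are equivalent\textup{:}
\begin{description}
\item[(L1)] $\vp\notin L$\textup{;}
\item[(L2)] $\vp$ fails in some model over $\C_1\otimes\C_2$\textup{;}
\item[(L3)] some type in some member of $Q_n$ gives $\vp$ the value $0$.
\end{description}
\end{lemma}

\begin{proof}
$\textbf{(L2)}\Rightarrow\textbf{(L1)}$ is soundness.

$\textbf{(L1)}\Rightarrow\textbf{(L3)}$ Suppose $\delta_{1,k},\delta_{2,k}\in L$, as is the case for $k=0$. By~\eqref{eq:back}, $\neg\hat q\in L$ for every $\Phi_k$-state $q\notin Q_k$. Hence $\hat Q_k\in L$, and Necessitation gives $\delta_{1,k+1},\delta_{2,k+1}\in L$. By induction, $\hat Q_n\in L$. If \textbf{(L3)} fails, then also $\hat Q_n\to\vp\in L$, and so $\vp\in L$.

$\textbf{(L3)}\Rightarrow\textbf{(L2)}$ For each $k\le n$, $q\in Q_k$ and $i$, completeness provides a model over $\C_i$ in which the set $Z$ of worlds satisfying $(\hat q\land\delta_{i,k})^i$ is non-empty. Let $\K_i$ be the set of $i$-tables obtained from these models by Lemma~\ref{lem:rank}. The states occurring in $\K_i$ are exactly the members of $Q_0\cup\dots\cup Q_n$. Apply Lemmas~\ref{lem:match} and~\ref{lem:truth}.
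\end{proof}

If both $L_i$ are decidable, then $Q_0,\dots,Q_n$ can be computed one after another. This completes the proof of items~1 and~2.

\section{Fusions of One-Variable Logics with Finite Models}\label{sec:fmp}

It remains to prove item~3. In~\cite{KSW26}, this is read off the cactus, which is assembled from frames in $\C_1$ and $\C_2$. The definition of the $d$-fmp, however, supplies only finite \emph{models} of $L_i$, and a model of a logic need not be based on a frame for that logic. We prove the claim for the definition as it stands, and so we also keep track of definable sets.

Assume that both $L_i$ have the $d$-fmp, let $\vp\notin L$, and retain the notation of Lemma~\ref{lem:local}. We need the usual expansion of a quantifier over a finite non-empty set $T$. Choose distinct letters $P_t$, for all letters $P$ and all $t\in T$. Define translations $\chi\mapsto\chi_t$ of $M_i$-formulas that commute with $\neg$, $\land$ and the boxes, by
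\[
P(x)_t=P_t(x),\qquad\qquad (\exists x\,\theta)_t=\bigvee_{s\in T}\exists x\,\theta_s .
\]
Given a model $\M$ with domains $D_v$, let $\M^T$ have the same frame and the domains $D_v\times T$, with $P$ true at $(v,(b,t))$ iff $P_t$ is true at $(v,b)$ in $\M$. Every model with domains $D_v\times T$ is of this form. By induction on $\chi$,
\begin{equation}\label{eq:sheet}
\chi\text{ is true at }(v,(b,t))\text{ in }\M^T\quad\text{iff}\quad\chi_t\text{ is true at }(v,b)\text{ in }\M .
\end{equation}
Applying this to all models $\M$ over $\C_i$ and using completeness, we obtain
\begin{equation}\label{eq:sheetL}
\chi\in L_i\quad\text{implies}\quad\chi_t\in L_i .
\end{equation}

Taking $T$ to be a state $q$, we can find finite tables in which the type of an individual at certain worlds is simply its second coordinate.

\begin{lemma}\label{lem:piece}
For each $q\in Q_k$ and each $i$, there are a finite model $\M$ of $L_i$, a non-empty set $Z$ of its worlds, and a labelling $\lambda$ that makes the structure underlying $\M^q$ an $i$-table, such that
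\begin{enumerate}
\item[\textup{(a)}] $\lambda(z,(b,t))=t$ for all points $(z,(b,t))$ with $z\in Z$\textup{;}
\item[\textup{(b)}] the worlds outside $Z$ have states in $Q_0\cup\dots\cup Q_{k-1}$\textup{;}
\item[\textup{(c)}] $Z$ and all the sets $X_{t,s}=\{(v,b)\mid\lambda(v,(b,t))=s\}$ are definable in $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\bigwedge_{t\in q}\forall x\,\bigl((\hat t\land\delta_{i,k})^i\bigr)_t$. By~\eqref{eq:sheet}, $\alpha$ is true at $v$ in a model $\M$ iff, in $\M^q$, the world $v$ satisfies $\delta_{i,k}^i$ and every point $(v,(b,t))$ has $\Phi_k$-type $t$.

To see that $\alpha$ is $L_i$-consistent, take a model $\N$ over $\C_i$ with a world $u$ satisfying $(\hat q\land\delta_{i,k})^i$. We may assume that $\Delta_u$ is included in every domain, since the worlds not reachable from $u$ can be given the domain $\Delta_u$ without affecting truth at $u$. For $t\in q$, choose $a_t\in\Delta_u$ of type $t$ at $u$. Put $f(a,t)=a_t$ if $a\in\Delta_u$ and the type of $(u,a)$ is not $t$, and $f(a,t)=a$ otherwise. Then $f$ maps $\Delta_v\times q$ onto $\Delta_v$ for every $v$, and so determines an inflation of $\N$. This inflation has the form $\M_0^q$, and $\alpha$ is true at $u$ in $\M_0$.

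By the $d$-fmp, there is a finite model $\M$ of $L_i$ in which the set $Z$ defined by $\alpha$ is non-empty. If $k=0$, then $Z$ contains all worlds. Let $\lambda$ be the labelling of Lemma~\ref{lem:rank} for $\M^q$ and $Z$. It satisfies (a) and~(b). The label of $(v,(b,t))$ is determined by whether $v\in Z$ and by the truth values of finitely many formulas at that point of $\M^q$. Hence (c) follows from~\eqref{eq:sheet}.
\end{proof}

\begin{definition}
A \emph{partial table} is a finite labelled structure over an $(M_1\cup M_2)$-frame, with states in $Q_0\cup\dots\cup Q_n$, together with two possibly empty sets $W_1,W_2$ of worlds. For $j=1,2$, the relations for $M_j$ must be relations on $W_j$ and, if $W_j\neq\emptyset$, make $W_j$ a $j$-table. The worlds outside $W_j$ are called \emph{$j$-open}.
\end{definition}

By Lemma~\ref{lem:local}, some $q_0\in Q_n$ contains a type giving $\vp$ the value $0$. We start with the partial table that has one world, with domain $q_0$ and each type labelled by itself, and $W_1=W_2=\emptyset$. We then carry out the following \emph{product step} once for each pair $(q,i)$ with $q\in Q_0\cup\dots\cup Q_n$ and $i\in\{1,2\}$, taking states of higher rank first.

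Let $W$ be the current set of worlds, and $O$ the set of $i$-open worlds with state $q$. Take $\M$, $Z$ and $\lambda$ from Lemma~\ref{lem:piece}, where $\M$ has set of worlds $V$ and domains $D_v$. The new set of worlds is $(W\times Z)\cup(O\times V)$, and the domain of $(w,v)$ is $\Delta_w\times D_v$. The labels are
\[
\ell'\bigl((w,v),(a,b)\bigr)=
\begin{cases}
\ell(w,a)&\text{if }v\in Z,\\
\lambda\bigl(v,(b,\ell(w,a))\bigr)&\text{if }w\in O.
\end{cases}
\]
By (a), the two cases agree where they overlap. The relation for $\Box$ consists of the edges
\[
(w,z)\to(w',z)\ \text{ for $z\in Z$ and $wR_\Box w'$},\qquad
(w,v)\to(w,v')\ \text{ for $w\in O$ and $vR_\Box v'$ in $\M$},
\]
the latter only if $\Box\in M_i$. Domains expand along these edges, and are constant if $d=\cd$. Finally, put $W'_i=(W_i\times Z)\cup(O\times V)$ and $W'_{3-i}=W_{3-i}\times Z$.

Since $O\cap W_i=\emptyset$, the $M_j$-structure on $W'_j$ is the disjoint union of the \emph{old pieces} $W_j\times\{z\}$, for $z\in Z$, and, if $j=i$, the \emph{new pieces} $\{w\}\times V$, for $w\in O$. An old piece is an inflation of the table $W_j$, by the map $(a,b)\mapsto a$. A new piece is an inflation of the table of Lemma~\ref{lem:piece}, by the map $(a,b)\mapsto(b,\ell(w,a))$, which is onto because $w$ has state $q$. So the result is a partial table.

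A world $(w,z)$ with $z\in Z$ has the same state as $w$, and is $j$-open only if $w$ was. By~(b), all other worlds have states of rank lower than that of $q$. Thus no world with state $q$ is $i$-open after the step, and no later step creates such a world. At the end, there are no open worlds, and $q_0$ still occurs. Lemma~\ref{lem:truth} gives a finite model $\N_\vp$ in which $\vp$ fails.

If the models $\M$ are based on frames in $\C_i$, then $\N_\vp$ is based on a frame in $\C_1\otimes\C_2$, and we are done. The next lemma covers the general case and so finishes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:adm}
All formulas of $L$ are true in $\N_\vp$.
\end{lemma}

\begin{proof}
Write $S_s$ for the set of points labelled $s$. We show that every partial table in the construction carries a Boolean algebra $\A$ of sets of points such that
\begin{description}
\item[(A1)] $\A$ contains $W_1$, $W_2$ and all $S_s$, and is closed under $\exists$ and every $\Diamond$;
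\item[(A2)] for $j=1,2$, all formulas of $L_j$ are true throughout $W_j$ under all valuations in $\A$.
\end{description}
This suffices. At the end, $W_1=W_2=W$, so the formulas true under all valuations in $\A$ form a logic containing $L_1\cup L_2$. The valuation of $\N_\vp$ is one of these, since it assigns to each letter a union of sets $S_s$.

Initially, let $\A$ be the power set; \textbf{(A2)} is vacuous. Now consider a product step. For $S\in\A$ and $X$ definable in $\M$, let the \emph{rectangle} $S\times X$ consist of those points $((w,v),(a,b))$ of the new structure for which $(w,a)\in S$ and $(v,b)\in X$. The finite unions of rectangles form a Boolean algebra $\A'$.

We have $O\in\A$, because the state of a world is determined by the sets $\exists S_s$ to which it belongs. By (c), it follows that $W'_1,W'_2\in\A'$. The rest of \textbf{(A1)} follows from (c), the distributivity of $\exists$ and $\Diamond$ over unions, and the identities
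\begin{gather*}
S'_s=(S_s\times Z)\cup\bigcup_{t\in q}\bigl((S_t\cap O)\times X_{t,s}\bigr),\qquad\qquad
\exists(S\times X)=\exists S\times\exists X,\\
\Diamond(S\times X)=\bigl(\Diamond S\times(X\cap Z)\bigr)\cup\bigl((S\cap O)\times\Diamond X\bigr),
\end{gather*}
where $\Diamond X=\emptyset$ if the corresponding box is not in $M_i$.

For \textbf{(A2)}, fix a valuation in $\A'$ and consider one piece of $W'_j$. An old piece $W_j\times\{z\}$ is a copy of $\N^{T}$, where $T=D_z$ and $\N$ is a model on $W_j$. Fixing a point $(z,b)$ turns a finite union of rectangles into a member of $\A$, so the valuation of $\N$ can be taken to be the restriction of one in $\A$. Hence $L_j$ is true in $\N$, by the previous \textbf{(A2)}. Similarly, a new piece $\{w\}\times V$ is a copy of $\N^T$, where $T=\Delta_w$ and $\N$ results from $\M$ by reinterpreting the letters as definable sets. Here $j=i$, and $L_i$ is true in $\N$ because it is true in $\M$ and closed under Substitution. In either case $T$ is finite, so \eqref{eq:sheetL} and~\eqref{eq:sheet} show that $L_j$ is true in $\N^T$.
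\end{proof}

\section{Discussion}

We have reproved the equality-free transfer theorem of~\cite{KSW26}. The results of that paper on logics with equality and on propositional logics with a shared $\mathbf{S5}$ modality are not treated here. The proof suggests some comments and questions.
\begin{itemize}
\item Equality is excluded because inflation must preserve truth. With equality and non-rigid constants, transfer of decidability fails~\cite{KSW26}. Are there natural classes of logics with equality in which the numbers of individuals of each type can still be equalised?
\item Lemma~\ref{lem:match} depends on the fact that, after inflation, the state of a world determines its diagram up to a permutation. This is special to unary predicates. For which monodic fragments is there a substitute?
\item Kripke completeness of the components enters Section~\ref{sec:fmp} only through~\eqref{eq:sheetL} and the consistency of $\alpha$. Both are statements about derivability. Verifying them directly may be a way to approach transfer for incomplete logics, a problem raised in~\cite{KSW26}.
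\end{itemize}

\end{document}
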